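# A Constant-Factor Approximation for Colorful $k$-Median via Outlier Separation

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the colorful $k$-median problem the clients are divided into $m$ classes, and each class has its own limit on the number of outliers. For $m=1$ this is $k$-median with outliers, which has had a constant-factor approximation since 2008. For $m\ge 2$, the constant-factor algorithms known to us open extra centers, discard extra clients, or take superpolynomial time. We prove two results.

- For every fixed $m$, colorful $k$-median has a randomized polynomial-time constant-factor approximation that violates no constraint. The factor is $2^{O(m)}$.
- The same holds under a knapsack constraint on the centers, together with any fixed number of linear constraints with polynomially bounded coefficients.

Our approach resembles the one that Chekuri and Gupta [13] used for perturbation resilient instances: separate the served points from the outliers, then run a dynamic program on a tree. A weak form of separation holds in every instance, and we show that it suffices.

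## 1 Introduction

A few distant points can dominate the cost of a clustering, so one often allows some points to be discarded. A single budget for outliers has a drawback when the data consists of several groups, because an optimal solution may discard a small group entirely. The *colorful* model of Bandyapadhyay et al. [7] therefore gives each group its own coverage requirement.

For the $k$-center objective, constant-factor approximations are known for any fixed number of groups [4, 19]. The $k$-median objective is less understood. Its natural LP has an unbounded integrality gap even for one group, and the algorithms for that case [14, 20, 17] need a separate argument to avoid opening one center too many. With several groups, iterative rounding gives a constant factor using a constant number of extra centers [17]. These centers are hard to remove, since each may be indispensable for a different group. To our knowledge, the following question has been open even for two groups.

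**Question 1.** *Does colorful $k$-median with a fixed number of classes have a polynomial-time constant-factor approximation?*

Outliers are easier to handle on stable inputs. Chekuri and Gupta [13] showed that in a $2$-perturbation resilient instance of $k$-median with outliers, each served point is closer to its center than to any point outside its cluster. For outliers, their proof exchanges an outlier with a served point in a perturbed metric. The clusters are then subtrees of a minimum spanning tree, and a dynamic program that counts outliers finds them. Such a program can keep $m$ counters as easily as one, which suggests a second question.

**Question 2.** *Does an arbitrary instance have enough separation between served points and outliers for a tree dynamic program to succeed?*

### 1.1 Our Results

We answer both questions affirmatively.

**Theorem 1.** *For every fixed $m$, there is a randomized algorithm for colorful $k$-median with $m$ classes that runs in time $n^{O(m^2)}$. It opens at most $k$ centers, meets every coverage requirement, and with high probability has cost at most $2^{O(m)}$ times the optimum.*

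The proof also gives two extensions (Theorem 13 and Remark 14).

- The cardinality constraint can be replaced or supplemented by one knapsack constraint with arbitrary weights, and by a fixed number of linear equations or inequalities with polynomially bounded nonnegative integer coefficients. This includes knapsack median with outliers.
- The classes may overlap, at the price of a larger constant.

**Technique.** The cost of a solution is an integral, over all radii, of the shortfall in coverage at that radius. At each of $O(\log n)$ scales we build a lower bound on coverage that can be evaluated on a tree. A dynamic program with one counter per scale would have $n^{\Theta(\log n)}$ states.

Separation removes this obstacle. Let $\rho$ be well below the distance at which the optimum starts to discard clients. Every client at distance about $\rho$ from the optimal centers is then served, so there are only $O(\mathrm{OPT}/\rho)$ of them. The neighborhood of the centers therefore defines a small cut, and the counters for different scales differ only through clients that cross it. Räcke's cut trees [23] express these differences with little cancellation. It then suffices to track $O(\log\log n)$ of them, each to polylogarithmic precision.

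Our constant is large and grows exponentially with $m$. The proof also uses that the cost is linear in distance, so it does not cover $k$-means.

**Question 3.** *Can the factor be made independent of $m$? Does colorful $k$-means have a constant-factor approximation?*

### 1.2 Related Work

**Clustering with Outliers.** Without outliers, recent preprints give factors $1.95$ [9] and $1+2/e+\varepsilon$ [22] for $k$-median. Charikar et al. [12] gave a bicriteria algorithm for $k$-median with outliers, and Chen [14] gave the first true constant factor. Krishnaswamy, Li and Sandeep [20] obtained $7.081+\varepsilon$, and Gupta, Moseley and Zhou [17] obtained $6.994+\varepsilon$. The last paper is the closest to our result. It allows a constant number of knapsack and coverage constraints, but in that generality it leaves a constant number of facilities fractional.

**Colorful Clustering.** Colorful $k$-center with fixed $m$ has a $4$-approximation [4] and a $3$-approximation [19], and is related to non-uniform $k$-center [18]. Anegg, Vargas Koch and Zenklusen [5] allow more general constraints on the centers by treating the colors one at a time, at a loss exponential in $m$. Our use of a separate scale for each color is in the same spirit.

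For sum objectives there are bicriteria algorithms [3, 15], and algorithms whose running time is exponential in $k$ and the number of outliers [1]. The best earlier polynomial-time guarantee without violation that we know of is $O(\log n)$, which follows from tree embeddings [16] and dynamic programming.

**Perturbation Resilience.** Angelidakis, Makarychev and Makarychev [6] introduced the spanning tree dynamic program for resilient instances, and Chekuri and Gupta [13] extended it to outliers. We make no resilience assumption.

**Other Tools.** We use the random pivot procedure of Ailon, Charikar and Newman [2], whose symmetry property (Lemma 2(ii)) is elementary and not claimed as new. We use random radii as in [11], and cut trees as in Räcke's algorithm for minimum bisection [23]. Rounding a dynamic program over a shallow decomposition is also a known technique; see Lampis [21].

**Organization.** Section 2 gives definitions and tools. Section 3 constructs a random decomposition of the instance. Section 4 shows that the optimum is well separated in it. Section 5 gives the dynamic program and proves Theorem 1.

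## 2 Preliminaries

### 2.1 Definitions & Notation

**Colorful $k$-Median.** The input is a set $V$ of $n$ points, partitioned into facilities $F$ and client classes $C_1,\dots,C_m$. We are also given a metric $d$ on $V$, an integer $k\ge1$, and integers $1\le q_c\le |C_c|$. Throughout, distinct points may be at distance zero.

For nonempty $S\subseteq F$, let $\mathrm{cost}(S)$ be the sum, over all classes $c$, of the $q_c$ smallest values $d(j,S)$ with $j\in C_c$. The goal is to minimize $\mathrm{cost}(S)$ subject to $|S|\le k$.

Write $N_c(S,r)=|\{j\in C_c: d(j,S)\le r\}|$ and $z^+=\max\{z,0\}$. Then

$$
\mathrm{cost}(S)=\sum_{c=1}^m\int_0^\infty \big(q_c-N_c(S,r)\big)^+\,dr. \tag{1}
$$

**The Reference Solution.** Fix a nonempty set $S^*\subseteq F$ and put $\mathrm{OPT}=\mathrm{cost}(S^*)$. We think of $S^*$ as optimal, but the analysis holds for any $S^*$.

Let $P$ be the set of *served* clients, consisting of $q_c$ clients of each class $c$ nearest to $S^*$. Let $\sigma(j)$ be a center of $S^*$ nearest to $j$, and let

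$$
R_c=\max_{j\in P\cap C_c}d(j,S^*).
$$

The algorithm tries all of the at most $n^{2m}$ choices for these numbers, so we assume they are known. We number the classes so that $R_1\le\dots\le R_m$, and write $C_{\ge b}=C_b\cup\dots\cup C_m$.

**Notation.** A set *separates* two points if it contains exactly one of them. For a multigraph $H$, $\partial_H(A)$ is the set of edges with exactly one end in $A$. Running times treat $m$ as fixed and omit factors polynomial in the bit length of the input.

### 2.2 Some useful lemmas

Lemmas 2 and 4 are proved in Appendix A.

Let $Y\subseteq Q\subseteq V$, let $\delta$ be a metric, and let $\rho>0$. The procedure $\mathrm{Carve}(Q,Y,\delta,\rho)$ has two steps.

1. While $Y$ has unassigned points, choose one of them, $u$, uniformly at random and call it a *pivot*. Set $\pi(j)=u$ for every unassigned $j\in Y$ with $\delta(j,u)\le\rho$.
2. Draw $r$ uniformly from $[\rho/8,\rho/4]$. The *ball* of a pivot $u$ is $B_u=\{x\in Q:\delta(u,x)\le r\}$.

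Note that $j$ need not lie in the ball of $\pi(j)$.

**Lemma 2.** *The procedure has the following properties.*

*(i) Each ball has diameter at most $\rho/2$, and distinct balls are more than $\rho/2$ apart.*

*(ii) For every fixed $Z\subseteq Y$, we have $\mathbb E\,|\{j\in Y:\pi(j)\in Z\}|=|Z|$.*

*(iii) Given the pivots, two points $x,y\in Q$ are separated by some ball with probability at most $16\,\delta(x,y)/\rho$.*

Let $T$ be a rooted tree on the vertex set of a multigraph $H$. Its edges need not belong to $H$. For an edge $e$ of $T$, let $T_e$ be the set of vertices below $e$, and put $\mathrm{cap}(e)=|\partial_H(T_e)|$. We use Räcke's theorem [23] in the form of the cut-tree packings of [24, Chapter 15].

**Theorem 3 (Räcke).** *There is an $\alpha=O(\log n)$, with $\alpha \ge 1$, for which the following holds. Given a multigraph $H$ with at most $n$ vertices, one can sample in polynomial time a tree $T$ on $V(H)$ such that, for every $A\subseteq V(H)$,*

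$$
\mathbb E\sum_{e\in\partial_T(A)}\mathrm{cap}(e)\le\alpha\,|\partial_H(A)|.
$$

If $H$ is disconnected, one applies the theorem to each component and joins the trees by edges of capacity zero.

A *labeling problem* consists of a rooted binary tree whose nodes each take one of $O(1)$ states. Each node has a constraint, and contributes a nonnegative integer vector and a nonnegative weight. All three depend only on the states of the node and its children. A labeling is *valid* if it meets every constraint. Its vector and its weight are the sums of the contributions.

**Lemma 4.** *Consider a labeling problem with $N$ nodes. Suppose its vectors have $s$ "exact" coordinates and $L$ "approximate" coordinates, and all sums are at most $M$. Let $0<\varepsilon\le1$. In time*

$$
(NM)^{O(s+1)}\big(2\log(NM)/\varepsilon\big)^{O(L)}
$$

*one can compute a list of valid labelings with the following property. For every valid labeling, some listed labeling has no larger weight, has the same exact coordinates, and is within a factor $1+\varepsilon$ in each approximate coordinate.*

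## 3 A Random Decomposition of the Instance

This section builds a laminar family of sets. Knowing which of these sets contain a center will be enough to bound the cost of a solution.

### 3.1 Scales

Put $\Gamma=16^{3m+1}$. If $R_m>0$, let $\rho_0=R_m/n$, so that $n\rho_0\le\mathrm{OPT}$. If $R_m=0$, choose $\rho_0>0$ so that $2\Gamma n\rho_0$ is less than every positive distance. Let $\rho_i=16^i\rho_0$.

Let $s_c$ be the least $i\ge0$ with $\rho_i\ge16R_c$. Define

$$
h_0=-1,\qquad h_c=\max\{s_c,\;h_{c-1}+1\},\qquad I_b=\{i: i>h_{b-1},\ 5\rho_i<R_b\}.
$$

We call $h_c$ the *exact scale* of class $c$. At this scale we will meet its coverage requirement in full.

We call $I_b$ *band* $b$. It is a possibly empty interval lying strictly between $h_{b-1}$ and $h_b$. If it is nonempty, its largest element is denoted $t_b$. Since $h_m\le s_m+m$, we have $16^{h_m}=O(n)$ for fixed $m$.

**Lemma 5.** *If $N_c(S,2\rho_{h_c})\ge q_c$ for every $c$, then*

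$$
\mathrm{cost}(S)\le2\Gamma\Big(n\rho_0+\sum_{c=1}^m\sum_{b\le c}\sum_{i\in I_b}\rho_i\big(q_c-N_c(S,2\rho_i)\big)^+\Big).
$$

*Proof.* Fix $c$, and call the indices in $I_1\cup\dots\cup I_c\cup\{h_c\}$ usable. An unusable index $0\le i<h_c$ is either an exact scale, or satisfies $h_{b-1}<i<h_b$ and $5\rho_i\ge R_b$ for some $b\le c$. In the second case $h_b=s_b$, so $R_b/5\le\rho_i<16R_b$. This holds for at most two indices for each $b$. Hence at most $3m$ indices below $h_c$ are unusable.

It follows that the first usable index has $\rho_i\le\Gamma\rho_0$, and that consecutive usable values of $\rho_i$ differ by a factor of at most $\Gamma$. The integrand for class $c$ in (1) is nonincreasing, is at most $q_c$, and vanishes for $r\ge2\rho_{h_c}$. Split the integral at the points $2\rho_i$ with $i$ usable, and bound each piece using its left endpoint. Summing over $c$ and using $\sum_c q_c\le n$ proves the lemma. ∎

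### 3.2 The construction

**Phase 1: exact scales.** Let $d_1=d$. For $c=1,\dots,m$, run $\mathrm{Carve}(V,C_c,d_c,\rho_{h_c})$. Then perturb the metric by collapsing each ball to its pivot. That is, let $\psi(x)=u$ if $x\in B_u$, let $\psi(x)=x$ if $x$ is in no ball, and set

$$
d_{c+1}(x,y)=d_c(\psi(x),\psi(y)).
$$

We write $\pi_{h_c}$ for the assignment made in this run, and say that its balls have scale $h_c$.

**Phase 2: bands.** Process $b=m,m-1,\dots,1$. The *regions* of band $b$ partition $V$: two points are in the same region if no ball of scale at least $h_b$ separates them. All such balls have already been drawn.

For each region $Q$ and each $i\in I_b$, independently run $\mathrm{Carve}(Q,Q\cap C_{\ge b},d_b,\rho_i)$. This gives balls of scale $i$ and an assignment $\pi_i$ on $C_{\ge b}$.

**Cells.** For $i\in I_b$, join two balls of band $b$ with scale at most $i$ if they intersect. The union of the balls in a connected component is an *$i$-cell*. Each cell lies in a single region. The $t_b$-cells are the *top cells* of the band.

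For $j\in C_{\ge b}$, let $K_i(j)$ be the $i$-cell containing $\pi_i(j)$. Let $g_i(j)$ be the top cell containing $K_i(j)$.

**Phase 3: cut trees.** For each nonempty band $b$ and each of its regions $Q$ that contains a cell, form a multigraph $H_Q$ on the top cells in $Q$. For every $j\in Q\cap C_{\ge b}$ and every $i\in I_b$, it has an edge between $g_i(j)$ and $g_{t_b}(j)$. Sample a tree $T_Q$ for $H_Q$ by Theorem 3, and root it arbitrarily.

**Counters.** Let $S\subseteq F$, and let $A$ be a set of top cells of band $b$. For $i\in I_b$ and $c\ge b$, define

$$
\begin{aligned}
\mathrm{load}_{c,i}(A)&=|\{j\in C_c:g_i(j)\in A\}|,\\
\mathrm{miss}_i(S,A)&=|\{j\in C_{\ge b}:g_i(j)\in A,\ K_i(j)\cap S=\emptyset\}|.
\end{aligned}
$$

Let $\mathrm{cap}(A)$ be the total capacity of the edges, in all trees $T_Q$ of the band, that have exactly one end in $A$. Finally, for every class $c$, let $\mathrm{cov}_c(S)$ be the number of $j\in C_c$ such that the scale-$h_c$ ball of $\pi_{h_c}(j)$ meets $S$.

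### 3.3 Properties of the decomposition

The statements in this subsection hold for every outcome of the random choices.

**Lemma 6.** *For every $b$ the following hold.*

*(i) If $i>h_{b-1}$, then $|d_b(x,y)-d(x,y)|\le\rho_i/30$ for all $x,y$.*

*(ii) For $i\in I_b$, every $i$-cell has $d_b$-diameter at most $5\rho_i/8$.*

*(iii) We have $N_b(S,2\rho_{h_b})\ge\mathrm{cov}_b(S)$. For $i\in I_b$ and $c\ge b$, we have*

$$
N_c(S,2\rho_i)\ge\mathrm{load}_{c,i}(A)-\mathrm{miss}_i(S,A).
$$

*Proof.* (i) Step $c$ of Phase 1 changes each distance by at most $\rho_{h_c}/2$. Moreover, $\sum_{c<b}\rho_{h_c}\le\rho_i/15$.

(ii) Use induction on $i$. At the first scale of the band, each cell is a single ball. At a later scale, an $(i-1)$-cell has diameter less than $\rho_i/2$, so by Lemma 2(i) it meets at most one ball of scale $i$. An $i$-cell is therefore either an $(i-1)$-cell, or one ball of scale $i$ together with the $(i-1)$-cells that meet it. Its diameter is at most $\rho_i/2+2\cdot5\rho_{i-1}/8\le5\rho_i/8$.

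(iii) If $K_i(j)$ meets $S$, then $d(j,S)\le\rho_i+5\rho_i/8+\rho_i/30\le2\rho_i$. This proves the second inequality. The first is proved in the same way, with the ball of the pivot in place of the cell. ∎

Give ranks to our sets in the following increasing order. The singletons $\{f\}$, $f\in F$, come first. Then, for $b=1,\dots,m$, come the cells of band $b$ in order of scale, the regions of band $b$, and the balls of scale $h_b$. The set $V$ comes last. A set that occurs with several ranks is treated as several objects.

**Lemma 7.** *Distinct sets of equal rank are disjoint. Every set is either contained in or disjoint from each set of higher rank.*

*Proof.* The first statement follows from the construction and Lemma 2(i).

Consider a set ranked above the regions of band $b$. It is a union of balls of scale at least $h_b$, a region of a later band, or $V$. In each case it is a union of regions of band $b$. This proves the second statement for regions. It also proves it for cells, because the cells of a band are nested and each lies in one region.

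It remains to consider a ball of scale $h_c$. It suffices to show that no ball of larger scale separates two of its points $x,y$. We have $d_{c+1}(x,y)=0$. Later collapses preserve zero distances, so $d_b(x,y)=0$ for all $b>c$. Thus no ball of a later exact scale separates $x$ and $y$.

Suppose that some ball of a band $b>c$ separates them, and take the largest such $b$. Then $x$ and $y$ lie in the same region of band $b$. Since $d_b(x,y)=0$, every ball of this band contains both or neither, a contradiction. ∎

The next lemma relates the loads at different scales to the cut trees. Fix a band $b$, an index $i\in I_b$, and a class $c\ge b$. For an edge $e$ of $T_Q$, with parent $g$ and child $g'$, let

$$
\phi_{c,i}(e,A)=\big(\mathbf 1[g'\in A]-\mathbf 1[g\in A]\big)\big(\mathrm{load}_{c,i}(T_e)-\mathrm{load}_{c,t_b}(T_e)\big).
$$

Let $\mathrm{pos}_{c,i}(A)$ and $\mathrm{neg}_{c,i}(A)$ be the sums of $\phi_{c,i}(e,A)^+$ and of $(-\phi_{c,i}(e,A))^+$, taken over all tree edges of the band.

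**Lemma 8.** *For every set $A$ of top cells of band $b$,*

$$
\mathrm{load}_{c,i}(A)=\mathrm{load}_{c,t_b}(A)+\mathrm{pos}_{c,i}(A)-\mathrm{neg}_{c,i}(A),
$$

*and $\mathrm{pos}_{c,i}(A)+\mathrm{neg}_{c,i}(A)\le\mathrm{cap}(A)$.*

*Proof.* The set function $\mu=\mathrm{load}_{c,i}-\mathrm{load}_{c,t_b}$ is additive. It vanishes on the set of all top cells of a region $Q$, since both loads then equal $|Q\cap C_c|$.

On the vertices of $T_Q$, telescoping from the root gives

$$
\mathbf 1_A=\mathbf 1[\mathrm{root}\in A]+\sum_{e=(g,g')}\big(\mathbf 1[g'\in A]-\mathbf 1[g\in A]\big)\mathbf 1_{T_e}.
$$

Applying $\mu$ and summing over regions proves the identity.

A client $j$ contributes to $\mu(T_e)$ only if its edge between $g_i(j)$ and $g_{t_b}(j)$ lies in $\partial_{H_Q}(T_e)$. Hence $|\mu(T_e)|\le\mathrm{cap}(e)$, which proves the inequality. ∎

## 4 Separation of Served Clients and Outliers

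We now show that, with inverse polynomial probability, the counters certify that $S^*$ is cheap. Put

$$
W=17^m\,\mathrm{OPT},\qquad \Lambda=4m\alpha(h_m+1).
$$

The algorithm knows $\Lambda$, and $\Lambda=O(\log^2n)$ for fixed $m$. The number $W$ is used only in the analysis.

For a nonempty band $b$, let $A_b^*$ be the set of its top cells that contain a point within $d_b$-distance $2\rho_{t_b}$ of $S^*$.

**Theorem 9.** *With probability at least $\frac12(2n)^{-m}$, all of the following hold.*

*(a) $\mathrm{cov}_c(S^*)\ge q_c$ for every $c$.*

*(b) $\mathrm{load}_{c,i}(A_b^*)\ge q_c-W/\rho_{t_b}$ for every nonempty band $b$, every $i\in I_b$ and every $c\ge b$.*

*(c) $\mathrm{cap}(A_b^*)\le\Lambda W/\rho_{t_b}$ for every nonempty band $b$.*

*(d) $\sum_{i\in I_b}\rho_i\,\mathrm{miss}_i(S^*,A_b^*)\le48mW$ for every nonempty band $b$.*

### 4.1 Properties of the reference solution

Let $W_c=\sum_{j\in P}d_c(j,\sigma(j))$. Call Phase 1 *good* if, for every $c$:

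- $\mathrm{cov}_c(S^*)\ge q_c$;
- $W_c\le W$;
- at most $32W/\rho_{h_c}$ clients $j\in P$ are separated from $\sigma(j)$ by a ball of scale $h_c$.

**Lemma 10.** *Phase 1 is good with probability at least $(2n)^{-m}$.*

*Proof.* Condition on the first $c-1$ steps, and write $\rho=\rho_{h_c}$.

Let $X$ be the number of $j\in C_c$ whose pivot is in $P$. By Lemma 2(ii), $\mathbb EX=q_c$. Since $X$ is an integer and $X\le n$, we have $q_c\le q_c-1+n\Pr[X\ge q_c]$. So $\Pr[X\ge q_c]\ge1/n$.

Every $u\in P\cap C_c$ satisfies $d_c(u,\sigma(u))\le\rho/16+\rho/30<\rho/8$. If such a $u$ is a pivot, its ball therefore contains $\sigma(u)$, whatever radius is drawn. Thus $\mathrm{cov}_c(S^*)\ge X$.

Now condition on the pivots as well. By Lemma 2(iii) and Markov's inequality, with probability at least $1/2$ at most $32W_c/\rho$ of the pairs $(j,\sigma(j))$, $j\in P$, are separated. The collapse lengthens each separated pair by at most $\rho/2$, and lengthens no other pair. In this event $W_{c+1}\le17W_c$.

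Each step thus succeeds with conditional probability at least $1/(2n)$. Since $W_1=\mathrm{OPT}$, Phase 1 is good if all steps succeed. ∎

For the rest of the section, fix a good outcome of Phase 1. The next lemma resembles the separation property of resilient instances in [13].

**Lemma 11.** *Let $b$ be a nonempty band, and write $\rho=\rho_{t_b}$.*

*(i) If $j\in C_{\ge b}$ and $g_i(j)\in A_b^*$, then both $j$ and $\pi_i(j)$ are served.*

*(ii) At most $W/\rho$ clients $j\in P\cap C_{\ge b}$ have $g_i(j)\notin A_b^*$ for some $i\in I_b$.*

*Proof.* (i) By Lemma 6, both clients are within $d$-distance $\rho+5\rho/8+2\rho+\rho/30<5\rho$ of $S^*$. Also $5\rho<R_b\le R_c$ for every $c\ge b$. An outlier of class $c$ at distance less than $R_c$ could be exchanged with the farthest served client of its class, which would lower the cost. So neither client is an outlier.

(ii) If $g_i(j)\notin A_b^*$, then $d_b(\pi_i(j),S^*)>2\rho$. Hence $d_b(j,\sigma(j))>\rho$. At most $W_b/\rho\le W/\rho$ served clients have this property. ∎

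**Lemma 12.** *For every nonempty band $b$,*

$$
\mathbb E\sum_{i\in I_b}\rho_i\,\mathrm{miss}_i(S^*,A_b^*)\le12W.
$$

*Proof.* Write $\rho=\rho_{t_b}$. Let $Y$ be the set of $j\in P$ such that $j$ and $\sigma(j)$ lie in different regions of band $b$.

Charge each $j\in Y$ to the largest scale $i\ge h_b$ at which a ball separates the pair. An exact scale $i$ receives at most $32W/\rho_i$ charges, because Phase 1 is good. If $i$ belongs to a band $b'$, every pair charged to $i$ lies within one region of that band. By Lemma 2(iii), such a scale receives at most $16W_{b'}/\rho_i$ charges in expectation. Since $h_b>t_b$,

$$
\mathbb E|Y|\le\sum_{i>t_b}\frac{32W}{\rho_i}=\frac{32W}{15\rho}.
$$

For $i\in I_b$, define

$$
Z_i=\{u\in P\cap C_{\ge b}:\ u\in Y\ \text{ or }\ d_b(u,\sigma(u))>\rho_i/8\}.
$$

This set is determined before band $b$ is carved.

Suppose $j$ is counted by $\mathrm{miss}_i(S^*,A_b^*)$. Its pivot $u=\pi_i(j)$ is served, by Lemma 11(i). The ball of $u$ lies in $K_i(j)$, so it does not contain $\sigma(u)$. Hence $u\in Z_i$. Applying Lemma 2(ii) in each region gives

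$$
\mathbb E\,\mathrm{miss}_i(S^*,A_b^*)\le\mathbb E|Z_i|.
$$

For any $z\geq 0$, the values $\rho_i<8z$ sum to at most $9z$. Therefore

$$
\sum_{i\in I_b}\rho_i\,\mathbb E|Z_i|\le\frac{16}{15}\,\rho\,\mathbb E|Y|+9W_b\le12W. \qquad ∎
$$

### 4.2 Proof of Theorem 9

Given a good Phase 1, part (a) holds by definition. Part (b) follows from Lemma 11(ii), because $|P\cap C_c|=q_c$.

Consider an edge of some $H_Q$ in band $b$ that has exactly one end in $A_b^*$. The client that created it is served by Lemma 11(i), and so it is one of the clients counted in Lemma 11(ii). Each client creates $|I_b|$ edges. Thus at most $|I_b|W/\rho_{t_b}$ edges have exactly one end in $A_b^*$.

The sets $A_b^*$ are determined before Phase 3. Theorem 3 therefore gives

$$
\mathbb E\,\mathrm{cap}(A_b^*)\le\alpha|I_b|W/\rho_{t_b}.
$$

By this bound, Lemma 12 and Markov's inequality, each of the at most $2m$ inequalities in (c) and (d) fails with probability at most $1/(4m)$. So they all hold with conditional probability at least $1/2$. Lemma 10 completes the proof. ∎

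## 5 Algorithm for Colorful $k$-Median

We prove a more general form of Theorem 1. Suppose that each facility $f$ has a vector $a_f\in\{0,\dots,U\}^\ell$ and a weight $w_f\ge0$. Write $a(S)=\sum_{f\in S}a_f$ and $w(S)=\sum_{f\in S}w_f$.

**Theorem 13.** *For fixed $m$ and $\ell$, a randomized algorithm computes a list of subsets of $F$ in time $(nU)^{O(m^2+\ell)}$. For every nonempty $S^*\subseteq F$, with probability at least $1-e^{-n}$ the list contains a set $S$ with*

$$
a(S)=a(S^*),\qquad w(S)\le w(S^*),\qquad \mathrm{cost}(S)\le2^{O(m)}\,\mathrm{cost}(S^*).
$$

For Theorem 1, take $\ell=U=1$, $a_f=1$ and $w_f=0$, and return the cheapest listed nonempty set of size at most $k$. For other constraints on $a(S)$, and an upper bound on $w(S)$, return the cheapest listed set that satisfies them.

### 5.1 The dynamic program

**The tree.** By Lemma 7, the ranked sets form a tree, in which the parent of a set is the set of least higher rank that contains it. The facilities below a node are exactly those in its set. The parent of a top cell is its region. The parent of any other $i$-cell is an $(i+1)$-cell.

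We rearrange the top cells of each region $Q$ according to $T_Q$. For each top cell $g$, create a node $\hat g$. Its children are $g$ and the nodes $\hat g'$, where $g'$ ranges over the children of $g$ in $T_Q$. The new node for the root of $T_Q$ becomes a child of $Q$. This does not change the facilities below any original node. Finally, insert dummy nodes to make the tree binary, as in [6, 13].

**States.** Each node $v$ has two bits, $x_v$ and $y_v$.

- The bit $x_v$ records whether an open facility lies below $v$. It is free at a facility leaf and zero at any other leaf. At an internal node it is the OR of the children's bits.
- The bit $y_v$ records which top cells are selected. It is free at each node $\hat g$. Every cell and every dummy node copies it from its parent. At all other nodes it is zero.

Valid labelings correspond exactly to choices of a set $S\subseteq F$ and, for each nonempty band $b$, a set $A_b$ of its top cells. For a cell $K$ of band $b$, we have $y_K=1$ precisely when the top cell containing $K$ is in $A_b$.

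**Coordinates.** The weight of a labeling is $w(S)$. Its exact coordinates are:

- the entries of $a(S)$;
- $\mathrm{cov}_c(S)$ for every $c$;
- for each nonempty band $b$, the numbers $\mathrm{cap}(A_b)$, $\ \sum_{i\in I_b}16^i\,\mathrm{miss}_i(S,A_b)$, and $\mathrm{load}_{c,t_b}(A_b)$ for $c\ge b$.

Call $i\in I_b$ *high* if $\rho_i>\rho_{t_b}/\Lambda$. The approximate coordinates are $\mathrm{pos}_{c,i}(A_b)$ and $\mathrm{neg}_{c,i}(A_b)$, for all nonempty bands $b$, all high $i\in I_b$ and all $c\ge b$.

Each coordinate is a sum of nonnegative local contributions:

- Facility leaves contribute to $a(S)$ and $w(S)$.
- A ball $B_u$ of scale $h_c$ contributes $x_{B_u}\,|\pi_{h_c}^{-1}(u)|$ to $\mathrm{cov}_c$.
- An $i$-cell $K$ contributes $y_K(1-x_K)\,|\{j:K_i(j)=K\}|$ to $\mathrm{miss}_i$.
- A top cell $g$ contributes $y_g\,\mathrm{load}_{c,t_b}(\{g\})$ to the corresponding load.
- The contribution of an edge $(g,g')$ of $T_Q$ to $\mathrm{cap}$, $\mathrm{pos}$ and $\mathrm{neg}$ depends only on the $y$-bits of $\hat g'$ and its parent. That parent is $\hat g$ or a dummy node carrying the same bit.

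We apply Lemma 4 with $\varepsilon=1/\Lambda$. There are $O(m^2+\ell)$ exact coordinates, and all sums are polynomially bounded in $nU$. There are $L=O(m^2\log\log n)$ approximate coordinates. For fixed $m$, they multiply the running time by

$$
(\log (nU))^{O(m^2\log\log n)}=(nU)^{o(1)}.
$$

### 5.2 Proof of Theorem 13

For each guess of $R_1,\dots,R_m$, repeat the construction of Section 3 independently $2n(2n)^m$ times. Run the dynamic program each time, and list the sets $S$ from all the labelings it returns. The total time is $(nU)^{O(m^2+\ell)}$.

With probability at least $1-e^{-n}$, some repetition for the correct guess satisfies Theorem 9. Fix this repetition. Let $S$ and $(A_b)$ be the labeling that Lemma 4 provides for $S^*$ and $(A_b^*)$. Then $a(S)=a(S^*)$ and $w(S)\le w(S^*)$.

Since $\mathrm{cov}_c$ is an exact coordinate, Theorem 9(a) and Lemma 6(iii) give $N_c(S,2\rho_{h_c})\ge q_c$ for every $c$. Thus Lemma 5 applies to $S$.

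Fix a nonempty band $b$ and a class $c\ge b$. Write $\rho=\rho_{t_b}$ and $D=W/\rho$. The exact coordinates give

$$
\mathrm{load}_{c,t_b}(A_b)=\mathrm{load}_{c,t_b}(A_b^*),\qquad \mathrm{cap}(A_b)=\mathrm{cap}(A_b^*)\le\Lambda D.
$$

We bound the load at a scale $i\in I_b$ in two cases.

**Case 1: $i$ is high.** Each of $\mathrm{pos}_{c,i}$ and $\mathrm{neg}_{c,i}$ differs from its value at $A_b^*$ by at most $\varepsilon$ times that value. By Lemma 8 and Theorem 9(b),

$$
\mathrm{load}_{c,i}(A_b)\ge\mathrm{load}_{c,i}(A_b^*)-\varepsilon\,\mathrm{cap}(A_b^*)\ge q_c-2D.
$$

**Case 2: $i$ is not high.** Then $\rho_i\le\rho/\Lambda$. By Lemma 8 and Theorem 9(b),

$$
\mathrm{load}_{c,i}(A_b)\ge\mathrm{load}_{c,t_b}(A_b)-\mathrm{cap}(A_b)\ge q_c-2\Lambda D.
$$

Summing the two geometric series gives

$$
\sum_{i\in I_b}\rho_i\big(q_c-\mathrm{load}_{c,i}(A_b)\big)^+\le\frac{16}{15}\Big(2D\rho+2\Lambda D\cdot\frac{\rho}{\Lambda}\Big)\le5W.
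$$

The weighted number of misses is an exact coordinate. So Theorem 9(d) gives $\sum_{i\in I_b}\rho_i\,\mathrm{miss}_i(S,A_b)\le48mW$. By Lemma 6(iii),

$$
\sum_{i\in I_b}\rho_i\big(q_c-N_c(S,2\rho_i)\big)^+\le(48m+5)W.
$$

There are at most $m^2$ pairs $(b,c)$. Lemma 5 now yields

$$
\mathrm{cost}(S)\le2\cdot16^{3m+1}\big(n\rho_0+m^2(48m+5)\,17^m\,\mathrm{OPT}\big).
$$

If $R_m>0$, then $n\rho_0\le\mathrm{OPT}$, and the right side is at most $2^{O(m)}\mathrm{OPT}$. If $R_m=0$, then $\mathrm{OPT}=0$ and the right side is less than every positive distance, so $\mathrm{cost}(S)=0$. ∎

**Remark 14.** Suppose the $m$ classes overlap, and a served client counts toward every class containing it. Partition the clients into at most $2^m$ types according to their memberships. Guess how many clients of each type the optimum serves, and treat the types as disjoint classes. For fixed $m$, this gives a polynomial-time $2^{O(2^m)}$-approximation.

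## A Omitted proofs from Section 2

### A.1 Proof of Lemma 2

(i) Pivots are pairwise more than $\rho$ apart, and each ball has radius at most $\rho/4$.

(ii) We claim that $\Pr[\pi(j)=u]=\Pr[\pi(u)=j]$ for distinct $j,u\in Y$. If $\delta(j,u)>\rho$, both sides are zero. Otherwise, $\pi(j)=u$ exactly when $u$ is chosen in a round in which both points are unassigned. Similarly, $\pi(u)=j$ exactly when $j$ is chosen in such a round. In every such round the two choices are equally likely, which proves the claim. Hence

$$
\sum_{j\in Y}\Pr[\pi(j)=u]=\sum_{j\in Y}\Pr[\pi(u)=j]=1.
$$

Now sum over $u\in Z$.

(iii) At most one pivot $u$ is within $\rho/4$ of $x$. Its ball contains $x$ but not $y$ only if $\delta(u,x)\le r<\delta(u,y)$. This event has probability at most $8\delta(x,y)/\rho$. The same bound holds with $x$ and $y$ exchanged. ∎

### A.2 Proof of Lemma 4

Form a graph in which each node and its children are a clique. This graph has treewidth at most two. By [8, 10], one can compute in polynomial time a rooted binary tree decomposition of it with constant width and $H=O(\log N)$ levels. Charge each constraint and each contribution to one bag containing the nodes on which it depends. Put $\eta=\varepsilon/(2H)$.

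A *partial labeling* at a bag $\beta$ gives states to all nodes that occur in $\beta$ or below it, and satisfies the constraints charged to those bags. Its vector and weight are the sums of the contributions charged to them. Its *signature* consists of:

- the states in $\beta$;
- its exact coordinates;
- for each approximate coordinate $z$, the value $\lfloor\log_{1+\eta}z\rfloor$, with a separate symbol for $z=0$.

Process the bags from the bottom up. At $\beta$, combine a stored labeling from each child with states for $\beta$ in all consistent ways. Discard the combinations that violate a constraint charged to $\beta$. For each signature, store one remaining combination of minimum weight. There are at most $(M+1)^s\,(2\log(NM)/\varepsilon)^{O(L)}$ signatures, up to a constant factor, which gives the running time.

Let $\beta$ have height $p$, where leaves have height one. We claim that every partial labeling at $\beta$ has a stored counterpart with the same states in $\beta$, the same exact coordinates and no larger weight, and with approximate coordinates within a factor $(1+\eta)^p$.

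To prove this by induction, replace the restriction to each child by its stored counterpart. The result is consistent, because every node shared between a child's subtree and the rest of the decomposition lies in the child's bag. Adding nonnegative quantities preserves the factor $(1+\eta)^{p-1}$. Passing to the stored labeling with the same signature loses at most one more factor $1+\eta$.

At the root, $(1+\eta)^H\le e^{\varepsilon/2}\le1+\varepsilon$. The labelings stored there form the required list. ∎
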